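\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\arcch}{arccosh}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ML}{\mathcal{ML}}

\begin{document}

\title[Inversive distance circle packings on Riemann surfaces]
{Inversive distance circle packings on Riemann surfaces: existence and failure of uniqueness}
\author{Claude}
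\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every discrete conformal class of inversive distance circle packings on a closed surface of genus at least two is realized on every Riemann surface of that genus, in a compatible complex projective structure. We also prove that the realization need not be unique. Every such Riemann surface has two projective structures carrying weighted Delaunay packings with the same triangulation and the same inversive distances, and it has an open set of classes realized more than once. Uniqueness also fails for each number of circles. Thus, in the analogue of the Kojima--Mizushima--Tan conjecture for disjoint circles, the existence statement is true and the uniqueness statement is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

An \emph{inversive distance circle packing} is a finite family of disjoint round disks on a surface. Join the disks by a weighted Delaunay triangulation, give each edge the length $\arcch I$, where $I$ is the inversive distance of its two circles, and fill in right-angled hexagons. The result is a hyperbolic surface $h$ with geodesic boundary, the \emph{discrete conformal class} of the packing. By the discrete uniformization theorem, a class of genus $g\ge2$ is realized on exactly one hyperbolic surface. So the class selects a Riemann surface, and we are not free to prescribe it.

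Circles and inversive distances, however, make sense in any complex projective structure. A Riemann surface $X$ carries a $(6g-6)$-dimensional family of these, which is exactly the number of parameters that is missing. It is natural to expect that each class is realized by exactly one projective structure on $X$. For tangent circles, with the nerve in place of the class, this is the conjecture of Kojima, Mizushima and Tan \cite{KMT03,KMT06}. We settle the question for disjoint circles.

Let $\Sigma$ be a surface of genus $g\ge 2$ with $n\ge1$ boundary components. Let $\cK_X$ be the space of pairs formed by a projective structure on $X$ and a marked packing by $n$ disks. The class of a packing defines a map $h\colon\cK_X\to\Teich(\Sigma)$ between manifolds of dimension $6g-6+3n$.

\begin{thm}\label{main_exist}
For every closed Riemann surface $X$ of genus $g\ge2$ and every $n\ge1$, the map $h\colon \cK_X\to\Teich(\Sigma)$ is proper and has degree $\pm1$. In particular, every discrete conformal class is realized by a packing in some projective structure on $X$.
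\end{thm}

\begin{thm}\label{main_X}
For every closed Riemann surface $X$ of genus $g\ge2$ there is a number $n$ with the following properties.
\begin{enumerate}
\item The Fuchsian structure of $X$ and some other projective structure on $X$ carry packings by $n$ disks with the same strictly weighted Delaunay triangulation and the same inversive distances.
\item There is a nonempty open set of classes each of which is realized at least twice on $X$. A dense subset of these classes is realized at least three times.
\end{enumerate}
\end{thm}

\begin{thm}\label{main_n}
For every $g\ge2$ and every $n\ge1$ there is a Riemann surface of genus $g$ with two different projective structures that carry weighted Delaunay packings by $n$ disks in the same discrete conformal class.
\end{thm}

On a projective surface the weighted Delaunay decomposition may contain a lamination that avoids the disks. The class is still defined in that case (Definition \ref{class}), and Theorem \ref{main_exist} and Theorem \ref{main_X}(2) allow such packings. The examples in Theorem \ref{main_X}(1) and Theorem \ref{main_n} are triangulated. We do not obtain an upper bound for the number of realizations.

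\subsection{Related work}

Inversive distance circle packings were introduced by Bowers and Stephenson \cite{BS04}. Their rigidity on Euclidean and hyperbolic surfaces is due to Guo \cite{Guo11} and Luo \cite{Luo11}. Following the treatment of vertex scaling by Gu, Luo, Sun and Wu \cite{GLSW18}, Zhu \cite{Zhu23a} and Bobenko and Lutz \cite{BL23a} allowed edge flips, identified the classes with points of $\Teich(\Sigma)$, and proved existence for prescribed curvature. The hyperbolic versions are in \cite{Zhu23b,BL23b}. For smooth hyperbolic surfaces they are equivalent to a realization theorem for Fuchsian polyhedra \cite{Fil08}. Our proof of Theorem \ref{main_exist} starts from that case.

For tangent packings and Delaunay circle patterns on projective surfaces, Schlenker and Yarmola \cite{SY18} proved that the projection to Teichm\"uller space is proper. Bonsante and Wolf \cite{BW23} proved that the tangent packings with a given nerve form a manifold and are locally rigid within a projective structure. Schlenker \cite{Sch25} extended this local theory to circle patterns and to compact and hyperideal polyhedral surfaces. The hyperideal surfaces correspond to our packings. On tori, Lam \cite{Lam19,Lam24} proved the conjecture of Kojima, Mizushima and Tan for Delaunay patterns. Lam and Lutz \cite{LL26} study classes of vertex scaling, where the disks are points, and pose a problem dual to the conjecture. Statements of the same type for convex surfaces in hyperbolic ends are discussed in \cite{Sch26}.

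Inversive distance packings interpolate between tangent packings and vertex scaling. Our results show that no uniqueness theorem holds over this whole range.

\subsection{Contribution and organization of the paper}

In Section \ref{sec:compact} we prove two compactness lemmas. They allow us to deform the family of projective structures on $X$ into the family of Fuchsian structures without changing the degree of $h$.

In Section \ref{sec:index} we compute the Jacobian of $h$ at a Fuchsian packing. It is governed by a quadratic form with two competing terms. One is minus the energy of an interpolation error, and the other comes from the radii. The comparison of a discrete and a smooth energy follows an idea of Lam for tori \cite{Lam24}, and the mixed areas are those of Fillastre's theory of Fuchsian convex bodies \cite{Fil13}. The new point is that the radius term can be the larger one.

In Section \ref{sec:examples} we construct a packing of index one on every Riemann surface. We also show that the form is positive definite for tangent circles, whereas it is negative definite for points. The three theorems are proved in Section \ref{sec:proof}.

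\section{Preliminary and notation}

\subsection{Projective structures}

Let $S$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\Gamma$ and universal cover $\tilde S$. We write $\cP(S)$ for the space of marked complex projective structures, $\pi\colon\cP(S)\to\Teich(S)$ for the projection, and $\cP(X)=\pi^{-1}(X)$. The Fuchsian structures form a section of $\pi$. A \emph{round disk} is a subset of $\tilde S$ that the developing map sends homeomorphically onto a round disk of $\mathbb{CP}^1$. The space of measured laminations is $\ML(S)$.

\begin{thm}\label{graft}
\begin{enumerate}
\item \textup{(Thurston, see \cite{KT92})} Grafting $(Y,\lambda)\mapsto\Gr_\lambda Y$ is a homeomorphism $\Teich(S)\times\ML(S)\to\cP(S)$, and $\Gr_0Y$ is the Fuchsian structure of $Y$.
\item \textup{(Dumas and Wolf \cite{DW08})} For each $Y$, the map $\lambda\mapsto\pi(\Gr_\lambda Y)$ is a homeomorphism $\ML(S)\to\Teich(S)$.
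\end{enumerate}
\end{thm}

By invariance of domain, $(Y,\lambda)\mapsto(Y,\pi(\Gr_\lambda Y))$ is then a homeomorphism. So for each $X$ there is a continuous map $\Lambda_X\colon\Teich(S)\to\ML(S)$ such that $Y\mapsto\Gr_{\Lambda_X(Y)}Y$ is a homeomorphism onto $\cP(X)$.

Let $P=\Gr_\lambda Y$. Glue the half-spaces of $\HH^3$ over the open round disks of $\tilde S$ along their overlaps, and divide by $\Gamma$. This gives the \emph{hyperbolic end} $\cE(P)\cong S\times(0,\infty)$. Its metric boundary is a concave copy of $Y$, bent along $\lambda$ \cite{KP94,SY18}. We use two standard facts about it.
\begin{enumerate}
\item[(E1)] The nearest point projection $\cE(P)\to Y$ is $1$-Lipschitz. So a closed curve in $\cE(P)$ is at least as long as the geodesic of $Y$ in its homotopy class.
\item[(E2)] Over a closed geodesic $\gamma$ of $Y$ there is a closed curve at distance $s$ from the boundary, of length at most $\ell_Y(\gamma)\cosh s+i(\lambda,\gamma)\sinh s$. Each of its points lies in the half-space over a round disk containing the endpoint of the normal ray through that point.
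\end{enumerate}

\subsection{Packings}

Let $\Sigma$ be the complement in $S$ of $n$ open disks with disjoint closures. A \emph{packing} is a projective structure on $S$ together with $n$ closed round disks that embed in $S$ and are pairwise disjoint. It is marked by an isotopy class of identifications of the complement $\Omega$ of the open disks with $\Sigma$, compatible with the marking of $S$.

The space $\cK$ of marked packings is a manifold of dimension $12g-12+3n$, and forgetting the disks is a submersion onto $\cP(S)$. Its fibers are oriented, because the space of round disks in $\mathbb{CP}^1$ has a M\"obius invariant orientation. The part of $\cK$ over $\cP(X)$ is $\cK_X$. A packing is \emph{Fuchsian} if its projective structure is.

We identify $\mathbb{CP}^1$ with the future null rays of $\R^{3,1}$. A spacelike vector $C$ represents the disk $\{y:\langle y,C\rangle\ge0\}$, and the inversive distance of two disks is
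\[
I_{ab}=-\frac{\langle C_a,C_b\rangle}{|C_a|\,|C_b|}.
\]
Write $\R^{3,1}=\R^{2,1}\oplus\R N$ with $N$ a unit vector. A Fuchsian structure develops $x\in\HH^2\subset\R^{2,1}$ to the null vector $x+N$. The hyperbolic disk with center $p_a$ and radius $r_a$ is then represented by
\begin{equation}\label{Ca}
C_a=p_a+k_aN,\qquad k_a=\cosh r_a .
\end{equation}

\subsection{Discrete conformal classes}

Since $\partial\Omega$ consists of circles, reflection gives a projective structure $2\Omega$ on the double of $\Sigma$. Its coordinates in Theorem \ref{graft}(1) are invariant under the reflection.

\begin{defn}\label{class}
The \emph{discrete conformal class} of a packing is the point $h\in\Teich(\Sigma)$ whose double is the hyperbolic surface from which $2\Omega$ is grafted.
\end{defn}

The map $h\colon\cK\to\Teich(\Sigma)$ is continuous by Theorem \ref{graft}.

To compare with the usual definition, let $\cT$ be a triangulation with one vertex in each disk. Suppose that for each triangle there is a round disk orthogonal to its three circles. In the hyperbolic metric of that disk, the circles and their common perpendiculars bound a right-angled hexagon, and the perpendiculars have lengths $\arcch I_{ab}$. We call $\cT$ \emph{weighted Delaunay} if $\Omega$ is tiled by these hexagons together with a crescent of angle $\theta_e\ge0$ along each edge $e$. It is \emph{strictly} weighted Delaunay if all $\theta_e>0$. Here $\theta_e$ is the angle between the two orthogonal circles at $e$, that is, the exterior dihedral angle of the polyhedral surface with vertices $C_a$.

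Such a tiling exhibits $2\Omega$ as a grafting along the doubled edges. Hence $h$ is the surface glued from the hexagons, as in \cite{Zhu23a,BL23a}.

A function on $\HH^2$ is called \emph{linear} if it has the form $\langle F,\cdot\rangle$ with $F\in\R^{2,1}$. Given a Fuchsian packing and a geodesic triangulation on its centers, let $k$ be the function that is linear on each triangle and has the values $k_a$ at the vertices. If $k=\langle K,\cdot\rangle$ on a triangle, the orthogonal disk is represented by $N-K$. So the triangulation is weighted Delaunay exactly when $k$ is concave across every edge. Every Fuchsian packing has such a triangulation, unique up to the choice of diagonals in the faces of the weighted Delaunay tessellation \cite{BL23b}.

\begin{thm}[\cite{Fil08,Zhu23b,BL23b}]\label{fuchs}
Every class in $\Teich(\Sigma)$ is realized by exactly one Fuchsian packing.
\end{thm}

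By invariance of domain, $h$ is a homeomorphism on the set of Fuchsian packings.

\begin{lem}\label{C1}
Every packing close to a given Fuchsian packing has a weighted Delaunay triangulation. The map $h$ is $C^1$ there. For any weighted Delaunay triangulation, the kernel of $dh$ consists of the vectors that preserve the inversive distances of its edges to first order.
\end{lem}

\begin{proof}
After a small perturbation, the edges of the weighted Delaunay tessellation keep positive angles. Each face is subdivided by taking the convex hull of its vertices. So $h$ coincides on finitely many closed sets with the analytic maps $h_\cT$ that glue hexagons along the refinements $\cT$ of the tessellation.

Two weighted Delaunay triangulations of one packing differ by flips of edges with $\theta_e=0$. If the five inversive distances of a hinge are fixed, then that of the other diagonal is an affine function of $\cos\theta_e$. At $\theta_e=0$ it has the value given by the generalized Ptolemy equation of \cite{Zhu23a}. So the two maps $h_\cT$ agree to first order at that packing, and the lemma follows.
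\end{proof}

\section{Compactness of packings}\label{sec:compact}

\begin{lem}\label{dominate}
Let a packing in the class $h$ have projective structure $P=\Gr_\lambda Y$. Then $\ell_Y(\gamma)\le\ell_h(\gamma)$ for every closed geodesic $\gamma$ in the interior of $(\Sigma,h)$. In particular, if $h$ stays in a compact set, so does $Y$.
\end{lem}

\begin{proof}
Let $\hat\Omega$ be a component of the preimage of $\Omega$ in the universal cover of $2\Omega$. It covers the complement of the disks in $\tilde S$, compatibly with the developing maps.

Let $D$ be an open round disk of the universal cover of $2\Omega$ that contains a point $z\in\hat\Omega$. A boundary line of $\hat\Omega$ develops into a circle, so it meets $D$ in at most one arc. The part of $D$ beyond this arc develops into the image of the corresponding disk of the packing. Hence the projection $D\cap\hat\Omega\to\tilde S$ extends to $D$, by sending each such part into that disk. The image is a round disk of $\tilde S$ with the same development as $D$. This identifies the half-space over $D$ with a half-space used to build $\cE(P)$. The identifications agree for two disks that contain the same point $z$.

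Apply (E2) to $2\Omega$ and $\gamma$. The normal rays of the resulting curve end in $\Omega$. So the identifications carry it to a closed curve of the same length in $\cE(P)$, homotopic to $\gamma$ in $S$. Now use (E1) and let $s\to0$. For the last claim, apply the inequality to finitely many curves that fill $S$.
\end{proof}

\begin{lem}\label{compact}
Suppose that the projective structures of a sequence of packings converge, and that their classes stay in a compact set. Then a subsequence converges in $\cK$.
\end{lem}

\begin{proof}
We measure distances in the hyperbolic metrics of the underlying Riemann surfaces. Since the projective structures converge, there is $r_0>0$ such that every ball of radius $r_0$ embeds in $S$ and has a projective chart of uniformly bounded distortion. In this chart a round disk is bounded by a circle or a line. Hence a round disk of diameter at least $r_0$ fills a definite area of the ball of radius $r_0$ around each of its points. The disks of the packings embed in $S$, so their areas are bounded, and therefore so are their diameters.

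After passing to a subsequence and choosing lifts, each disk converges to a point or to a round disk. Suppose that no limit is a point and that no two limits in $\tilde S$ touch. Then the packings converge up to changes of marking. The mapping class group of $\Sigma$ acts properly discontinuously on $\Teich(\Sigma)$, so only finitely many changes of marking occur, and we are done.

Otherwise a subsequence falls under one of the two cases below. In both we find arbitrarily short essential closed curves in the ends $\cE(2\Omega)$. By (E1), this contradicts the assumption on the classes.

\emph{Case 1. The distance between two lifted disks, divided by the smaller of their diameters, tends to $0$.}
Rescale a chart so that the distance is $1$. The two circles converge to parallel lines bounding a strip of width $1$. Far enough along the sequence, any other disk meeting a given bounded part of the strip has diameter at most $2$. There are at most $n$ such disks, because that part lies well inside a ball of radius $r_0$. So for any large $L$, the strip eventually contains a piece of length $L$ that lies in $\Omega$.

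Reflect this piece repeatedly in its two sides. We obtain a round disk of radius $L/3$ in the universal cover of $2\Omega$, centered in the middle of the piece. In the upper half-space, take the segment at height $L/4$ over this center that joins the planes over the two circles. With its mirror image it forms a closed curve in $\cE(2\Omega)$ of length at most $9/L$. This curve is essential, since it is the double of an arc between two different lifted disks.

\emph{Case 2. Case 1 does not occur, and some disk $D$ shrinks to a point.}
Choose $x\in D$. Only boundedly many lifted disks come within $r_0$ of $x$. So we can choose scales $s\to0$ with $\operatorname{diam}D=o(s)$, such that the ratio of $s$ to each of their diameters, and to each of their distances from $x$, tends to $0$ or $\infty$. Rescale a chart centered at $x$ by $1/s$. Every disk then converges to the origin, or escapes to infinity, or converges to a half-plane with the origin on its boundary. There is at most one half-plane, since Case 1 is excluded.

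Fix $L\ge2$. If there is no half-plane, the annulus $1/L<|z|<L$ eventually lies in $\Omega$. If there is one, we adjust the chart so that the corresponding circle is a line through the origin. Then half of the annulus lies in $\Omega$, and with its mirror image it forms a round annulus in $2\Omega$. In both situations the core of the annulus is essential, because the circle or semicircle separates $D$ from the handles of $S$.

The annulus contains the disks with diameters $[e^{i\varphi}/L,Le^{i\varphi}]$. The half-spaces over them contain the circle $|z|=2/L$ at height $1/2$, which has length $8\pi/L$.
\end{proof}

\section{The index of a Fuchsian packing}\label{sec:index}

In this section we fix a hyperbolic surface $X$, a geodesic triangulation $\cT$ with vertices $p_a$, and numbers $k_a\ge1$. Sums are taken over the vertices or edges of $X$. We write $H^1=H^1(\Gamma,\R^{2,1})$. This space has dimension $6g-6$, and it carries the symplectic form
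\[
[dF]\cup[dR]=\int_X\langle dF\wedge dR\rangle .
\]

\subsection{Piecewise linear functions}

Consider the continuous functions $f$ on $\HH^2$ that are linear on each lifted triangle, and such that $f\circ\gamma-f$ is linear for every $\gamma\in\Gamma$. Let $\cV$ be the space of these functions modulo linear functions.

Write $f=\langle F_\sigma,\cdot\rangle$ on a triangle $\sigma$. Extend $\sigma\mapsto F_\sigma$ to a map $F$ on the dual cell decomposition, linearly on the dual edges and by coning to the average value on each dual cell $a^*$. Then $dF$ defines a class $\alpha(f)\in H^1$. The kernel $\cV_0$ of $\alpha$ is the space of $\Gamma$-invariant functions, and $k\in\cV_0$.

On $a^*$ we have $\langle F,p_a\rangle=f(p_a)$, so $dF$ is tangent to $\HH^2$ at $p_a$. In a positive orthonormal frame there, put
\[
\area_a(f)=\int_{a^*}dF_1\wedge dF_2 .
\]
This is the signed area of the polygon formed by the gradients of $f$ at $p_a$. Its polarization $\area_a(f,f')$ is the mixed area.

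Let $q_e(f)$ be the \emph{kink} of $f$ along $e$, that is, the jump of its normal derivative. It is positive where $f$ is convex. If $e=ab$ has length $d_e$, the derivative of $f$ at $p_a$ along $e$ is
\[
\partial_ef=\frac{f(p_b)-f(p_a)\cosh d_e}{\sinh d_e}.
\]
The polygon has a side normal to $e$, with signed length $q_e(f)$ and support number $\partial_ef$. Hence
\begin{equation}\label{mixed}
2\area_a(f,f')=\sum_{e\ni a}q_e(f)\,\partial_ef' .
\end{equation}
We define a symmetric bilinear form on $\cV$ by
\[
B(f,f')=-2\sum_ak_a\area_a(f,f'),
\]
and write $\cV_0^\perp$ for the $B$-orthogonal complement of $\cV_0$.

We need one classical fact, a form of Minkowski's inequality; see \cite{BG92}. Given a convex polygon with $j$ sides, the area is a quadratic form of signature $(1,j-3)$ on the space of polygons with the same normals, modulo translations.

\begin{lem}\label{Bneg}
If $\cT$ is weighted Delaunay, then $B$ is negative definite on $\cV_0$. Suppose that $\cT$ is strictly weighted Delaunay and $f\in\cV_0^\perp$. Then at each vertex $a$, either all kinks of $f$ vanish, or at least four of them are nonzero and $\area_a(f)<0$.
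\end{lem}

\begin{proof}
Let $f'\in\cV_0$ and $f\in\cV$, and let $F'$, $F$, $K$ be the maps associated with $f'$, $f$, $k$. On $a^*$ the normal component of $K$ is $-k_ap_a$, and that of $F'$ is $-f'(p_a)p_a$. Since $K$ and $F'$ are equivariant, Stokes' formula for $\det(K,F',dF)$ gives
\begin{equation}\label{swap}
\begin{aligned}
B(f',f)&=\int\det(K,dF',dF)=\int\det(F',dK,dF)\\
&=-2\sum_af'(p_a)\area_a(k,f).
\end{aligned}
\end{equation}
For $f=f'$, formula \eqref{mixed} turns this into
\[
B(f,f)=\sum_{e=ab}q_e(k)\,\frac{(f(p_a)^2+f(p_b)^2)\cosh d_e-2f(p_a)f(p_b)}{\sinh d_e}.
\]
All $q_e(k)$ are at most $0$, and each vertex has an edge with $q_e(k)<0$. This proves the first claim.

In the strict case, the gradients of $-k$ at $p_a$ form a convex polygon with one side for each edge. If $f\in\cV_0^\perp$, then $\area_a(f,k)=0$ by \eqref{swap}. So $\area_a(f)<0$ unless the polygon of $f$ is a point.

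Let $v_e$ be the unit direction of $e$ at $p_a$. The polygon of $f$ closes up and the mixed area vanishes, so $\sum_eq_e(f)\,(v_e,\partial_ek)=0$ in $\R^3$. Any three of the vectors $(v_e,\partial_ek)$ are independent, because three side lines of a convex polygon are never concurrent or all parallel. So a nontrivial relation has at least four terms.
\end{proof}

\subsection{Deformations preserving the inversive distances}

The holonomy is a local coordinate on $\cP(S)$ \cite{Hej75}. So a tangent vector to $\cK$ consists of a cocycle $\tau$ with values in $\mathfrak{so}(3,1)$ and velocities $\dot C_a\perp C_a$ that are equivariant up to $\tau$. It is defined modulo a global infinitesimal M\"obius transformation. We call it \emph{isometric} if it preserves the inversive distances of the edges of $\cT$ to first order.

For an isometric vector, each triangle $\sigma$ has a unique $M_\sigma\in\mathfrak{so}(3,1)$ with $M_\sigma C_a=\dot C_a$ at its three vertices. Extend $M$ over the dual decomposition as before. Then $dM$ represents $\tau$, and
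\begin{equation}\label{stab}
dM\cdot C_a=0\qquad\text{on }a^* .
\end{equation}
So far the packing need not be Fuchsian.

At a Fuchsian packing, write $M=(F,R)$ with $F,R\in\R^{2,1}$, where
\[
Mx=R\times x+\langle F,x\rangle N\quad(x\in\R^{2,1}),\qquad MN=-F,
\]
and $\langle R\times x,y\rangle=\det(R,x,y)$. Accordingly $\tau=(\alpha,\beta)\in H^1\oplus H^1$. The Fuchsian deformations are those with $\alpha=0$. Multiplication by $i$ in $\mathfrak{so}(3,1)=\mathfrak{sl}_2(\mathbb C)$ acts, up to an overall sign, by $(F,R)\mapsto(R,-F)$.

\begin{lem}\label{iso}
Let $\cT$ be weighted Delaunay. An isometric vector with class $(\alpha,\beta)$ determines $f\in\cV$ with $\alpha(f)=\alpha$ and
\begin{equation}\label{cup}
\alpha(f')\cup\beta=B(f',f)\qquad\text{for all }f'\in\cV .
\end{equation}
This identifies the isometric vectors with $\cV_0^\perp$, and hence with $H^1$.
\end{lem}

\begin{proof}
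By \eqref{Ca}, equation \eqref{stab} reads
\begin{equation}\label{rot}
\langle dF,p_a\rangle=0,\qquad (dR_1,dR_2)=k_a(-dF_2,dF_1).
\end{equation}
The first equation says that the functions $\langle F_\sigma,\cdot\rangle$ agree at the vertices, so they define $f\in\cV$. By the second, on $a^*$ we have
\[
\langle dF'\wedge dR\rangle=-k_a(dF'_1\wedge dF_2+dF_1\wedge dF'_2).
\]
Integration gives \eqref{cup}. In particular $f\in\cV_0^\perp$.

If $\alpha=0$, then $f=0$ by Lemma \ref{Bneg}, so $F$ is constant. By \eqref{rot}, the jump of $R$ across an edge $ab$ is then parallel to both $p_a$ and $p_b$, and so it vanishes. Thus $M$ is constant and the vector is zero. Finally, $\cT$ has $6g-6+3n$ edges, so the isometric vectors form a space of dimension at least $6g-6$.
\end{proof}

Formula \eqref{cup} used only \eqref{stab}. So it also holds when $k\equiv1$ and the $C_a$ are null. Both lemmas hold for tangent circles, with the same proofs.

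\subsection{Deformations preserving the Riemann surface}

A tangent vector to $\cP(X)$ at the Fuchsian structure is given by a holomorphic vector field $v$ on the hyperbolic plane whose third derivative is a quadratic differential $\psi$ of $X$. Let $M(x)$ be the M\"obius vector field that osculates $v$ at $x$. Then
\[
dM=\tfrac12\psi(z)(\zeta-z)^2\partial_\zeta\,dz
\]
represents the variation of the holonomy. Its values are parabolic and annihilate $x+N$, so \eqref{rot} holds at every point, with $k=1$.

It follows that $f=\langle F,x\rangle$ satisfies $F=\nabla f-fx$. So $dF$ is the symmetric tensor $A=\hess f-f\,\mathrm{Id}$, and $dR$ is $A$ followed by a rotation through a right angle. The same argument for $i\psi$ shows that the rotated tensor is also symmetric. Thus $A$ is traceless, that is, $\Delta f=2f$. The norm $|A|$ is a constant multiple of $|\psi|$, and
\[
\alpha\cup\beta=-2\int_X\det A=\int_X|A|^2 .
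\]

Therefore $\psi\mapsto\alpha$ is injective, and so it is an isomorphism onto $H^1$. We write $f_\alpha$ and $A_\alpha$ for the corresponding function and tensor, and $\|\alpha\|^2=\int|A_\alpha|^2$. The tangent space of $\cP(X)$ is a graph $\beta=J\alpha$, and $\alpha'\cup J\alpha$ is the inner product of this norm. Passing from $\psi$ to $i\psi$ shows that $J$ is an isometry.

Given $f\in\cV$ with class $\alpha$, we adjust $f$ by a linear function so that $u=f-f_\alpha$ is $\Gamma$-invariant.

\begin{lem}\label{energy}
For every geodesic triangulation and every $f\in\cV$,
\[
-2\sum_a\area_a(f)=\|\alpha\|^2-\int_X(|\nabla u|^2+2u^2).
\]
\end{lem}

\begin{proof}
Replace each edge of $\cT$ by a rectangle and each vertex by a polygon. Let $x$ be the map that collapses the new surface onto $\HH^2$. Take $F$ constant on the triangles, affine across the rectangles, and coned on the polygons. Let $F^0=\nabla f_\alpha-f_\alpha x$ and $U=F-F^0$. The forms $dx$, $dF$, $dF^0$ are tangent to $\HH^2$ at $x$, and the normal component of $U$ is $-ux$. Hence
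\[
\begin{aligned}
d\det(x,U,dF+dF^0)={}&u\det(x,dx,dF+dF^0)\\
&+\det(x,dF,dF)-\det(x,dF^0,dF^0).
\end{aligned}
\]
The integral of the left side over the quotient surface is $0$.

On the right, $\det(x,dx,dF^0)=0$ because $A_\alpha$ is traceless. The form $u\det(x,dx,dF)$ is supported on the rectangles, and its integral is $\sum_eq_e(f)\int_eu$. Since $\Delta u=2u$ inside the triangles, Green's formula shows that this sum equals $-\int(|\nabla u|^2+2u^2)$. The last two terms integrate to $2\sum_a\area_a(f)$ and $\|\alpha\|^2$.
\end{proof}

\subsection{The index formula}

Put $G(f)=B(f,f)-\|\alpha(f)\|^2$. By Lemma \ref{energy},
\begin{equation}\label{G}
G(f)=-2\sum_a(k_a-1)\area_a(f)-\int_X(|\nabla u|^2+2u^2).
\end{equation}
If $k\equiv1$, then $G$ is negative definite. Indeed, $u=0$ makes $f_\alpha$ piecewise linear, so $A_\alpha=0$ and $f=0$.

Let $\cT$ be weighted Delaunay. Then $\cV=\cV_0\oplus\cV_0^\perp$ is a $G$-orthogonal splitting, and $G$ is negative definite on $\cV_0$. By \eqref{cup}, the restriction of $G$ to the isometric vectors is
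\begin{equation}\label{Q}
Q(\alpha)=\alpha\cup(\beta-J\alpha).
\end{equation}
The bilinear form $\alpha'\cup(\beta-J\alpha)$ is symmetric, again by \eqref{cup}.

\begin{defn}
The \emph{index} of a Fuchsian packing is the number of positive eigenvalues of $G$, or equivalently of $Q$. The packing is \emph{nondegenerate} if these forms are.
\end{defn}

\begin{prop}\label{jac}
Consider a path of Fuchsian packings on $X$ with a common strictly weighted Delaunay triangulation. The Jacobian of $h\colon\cK_X\to\Teich(\Sigma)$ is nonzero at the nondegenerate packings of the path. Its sign there is $(-1)^{\mathrm{index}}$, up to a sign that is constant along the path.
\end{prop}

\begin{proof}
By Lemma \ref{iso}, the tangent space of $\cK$ is the direct sum of the Fuchsian deformations and the isometric vectors. The map $dh$ is an isomorphism on the first summand and vanishes on the second.

The vector $(\alpha,J\alpha)$ is tangent to a fiber of $\pi$. So $d\pi(\alpha,\beta)=\beta-J\alpha$, where we identify $T_X\Teich(S)$ with the Fuchsian directions. By \eqref{Q}, the Jacobian of $(h,\pi)$ is $\det Q$ times a continuous nonvanishing factor. The same is then true of the Jacobian of $h$ on the fiber $\cK_X$.
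\end{proof}

\begin{rmk}
For a flat equilateral lattice with spacing $d$ and radius $r$, the two terms in \eqref{G} have sizes in the ratio $r^2:d^2/6$. They balance at inversive distance $2$. This computation only motivates the next section and is not used in the proofs.
\end{rmk}

\section{Packings of positive index}\label{sec:examples}

\subsection{Index one}

\begin{prop}\label{one}
Every $X$ carries a path of Fuchsian packings with a common strictly weighted Delaunay triangulation, whose endpoints are nondegenerate and have indices $0$ and $1$.
\end{prop}

\begin{proof}
Choose $\alpha\ne0$ and a point $p_0$ with $A_\alpha(p_0)\neq0$. We use polar coordinates $(\rho,\varphi)$ in the Klein model centered at $p_0$. Fix a small $\delta>0$ and then a large integer $m$.

\emph{Step 1. The triangulation.}
The vertices are the following points.
\begin{itemize}
\item The center $p_0$.
\item An inner ring of equally spaced points $b_1,c_1,\dots,b_m,c_m$ on the circle $\rho=\delta$. Let $\varepsilon$ be the distance between consecutive ones.
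\item An outer ring $o_1,\dots,o_m$, where $o_j$ lies on the ray through $c_j$, at distance $2\varepsilon$ beyond it.
\item A maximal set of points outside the outer ring that are at distance at least $2\varepsilon$ from each other and from the $o_j$.
\end{itemize}
Give $p_0$ a disk of Klein radius $r\in[0,3\delta/4]$, and for the moment give the other vertices radius $0$.

The circle through two consecutive points of the inner ring and orthogonal to the central circle protrudes only $O(\varepsilon^2/\delta)$ beyond that ring. It encloses no vertex other than $p_0$, and it passes through no further point of either ring. So for large $m$ the weighted Delaunay tessellation contains the wheel that joins $p_0$ to the inner ring.

As $m\to\infty$, the rings rescaled by $1/\varepsilon$ converge to the points
\[
b_j=(2j-1,0),\qquad c_j=(2j,0),\qquad o_j=(2j,2).
\]
The remaining vertices then lie at height at least $2+\sqrt3$. The circumdisks of the triangles $b_jc_jo_j$, $c_jb_{j+1}o_j$ and $b_jo_{j-1}o_j$ reach height at most $5/2$, and their closures contain no other vertex. So these triangles are faces as well. In particular $c_j$ has valence four, and $b_j$ has the five neighbors $p_0,c_{j-1},c_j,o_{j-1},o_j$.

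By maximality, the faces outside the outer ring have circumradius $O(\varepsilon)$. Their sides have length at least $\varepsilon$, so their angles are bounded below. Perturb the vertices outside the outer ring slightly, so that all faces are triangles. We obtain a triangulation $\cT$ that is strictly weighted Delaunay for all $r\in[0,3\delta/4]$. It remains so when the other vertices are given sufficiently small radii.

\emph{Step 2. A positive direction.}
Division by $\cosh d(\cdot,p_0)$ turns linear functions into affine functions of the Klein coordinates. After scaling $\alpha$, rotating, and subtracting a linear function, it turns $f_\alpha$ into $\frac12\rho^2\cos2\varphi+O(\rho^3)$. On $\rho\le\delta$ the metric is Euclidean up to a relative error $O(\delta^2)$.

Let $f\in\cV$ interpolate $f_\alpha$ at the vertices, and let $m\to\infty$. The integral in \eqref{G} outside the wheel tends to $0$, because the triangles there have diameter $O(\varepsilon)$ and angles bounded below. On the wheel, the function and its gradient converge to those of $\rho\,w(\varphi)$, where $w=\frac12\delta\cos2\varphi+O(\delta^2)$ in $C^2$. By \eqref{mixed},
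\[
\area_0(f)\to\frac12\int_0^{2\pi}(w^2-w'^2)\,d\varphi=-\frac{3\pi}8\delta^2+O(\delta^3).
\]
To leading order $u=\frac12(\delta\rho-\rho^2)\cos2\varphi$ on the wheel, so
\[
\begin{aligned}
\int_X(|\nabla u|^2+2u^2)&\to\frac\pi4\int_0^\delta\big((\delta-2\rho)^2+4(\delta-\rho)^2\big)\rho\,d\rho+O(\delta^5)\\
&=\frac\pi8\delta^4+O(\delta^5).
\end{aligned}
\]
For $r=3\delta/4$ we have $k_0-1=\frac9{32}\delta^2+O(\delta^4)$. Hence
\[
G(f)\to\Big(\frac{27}{128}-\frac{16}{128}\Big)\pi\delta^4+O(\delta^5)>0 .
\]

Fix $\delta$ and $m$ with $G(f)>0$. Give all vertices other than $p_0$ a small radius $\eta>0$, and write $G_r$ for the form when the central radius is $r$. For small $\eta$, the form $G_\eta$ is negative definite and $G_{3\delta/4}$ has a positive direction.

\emph{Step 3. Exactly one positive direction.}
Let $r_*>\eta$ be the first value at which $G_r$ is not negative definite. Then $G_{r_*}$ is negative semidefinite and has a nonzero vector $f_*$ in its kernel. In particular $f_*\in\cV_0^\perp$. Since $G_\eta(f_*)<0=G_{r_*}(f_*)$, formula \eqref{G} gives $\area_0(f_*)\ne0$. So $f_*$ has a kink along some spoke of the wheel.

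We claim that $f_*$ has a kink at some $c_j$. If not, it has at most three kinks at each $b_j$, and hence none by Lemma \ref{Bneg}. Then no spoke has a kink, a contradiction. So there is a vertex $c$ of valence four with $\area_c(f_*)<0$, by the same lemma.

Increase $k_c$ by a small amount $s>0$, and take $r$ slightly less than $r_*$. The triangulation stays strictly weighted Delaunay. The new form is $G_r-2s\area_c$, and it is positive on $f_*$. The area form of a quadrilateral has signature $(1,1)$, so $\area_c\ge0$ on some hyperplane of $\cV$. The new form is negative definite on that hyperplane, because $G_r$ is negative definite. Thus it is nondegenerate of index $1$.

The required path first increases the central radius from $\eta$ to $r$, and then increases $k_c$.
\end{proof}

\subsection{Tangent circles}

\begin{prop}\label{tangent}
Suppose that $X$ carries a packing by tangent circles whose nerve is a triangulation $\cT$. Then $k$ is strictly concave across every edge, and $Q$ is positive definite.
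\end{prop}

\begin{proof}
The orthogonal disk of a triangle is covered by the interstice and the three disks around it. So it does not overlap any other disk of the packing, and this gives strict concavity.

Suppose that $Q$ is not positive definite. The forms $\alpha'\cup\beta$ and $\alpha'\cup J\alpha$ are symmetric and the second is positive definite. So there is an isometric vector with $\alpha\ne0$, $\beta=sJ\alpha$ and $s\le1$. By \eqref{cup} and Lemma \ref{Bneg} we have $s\|\alpha\|^2=B(f,f)\ge0$. Thus $0\le s\le1$.

The tangency points move with well-defined velocities, because the jump of $M$ across an edge $ab$ annihilates the two tangent circles. Form a geodesic triangulation on the tangency points as follows. Take the triangle spanned by each interstice, and triangulate the polygon inscribed in each disk. On each new triangle let $M'$ be the M\"obius vector field that has the given velocities at its three vertices. Then $dM'$ represents the class $(\alpha,\beta)$.

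The two endpoints of a new edge lie on a circle $C_a$ of the packing. The fields on both sides of the edge move this circle with the velocity $\dot C_a$. So the jump of $M'$ vanishes at both endpoints and preserves a circle through them. It is therefore an infinitesimal translation along the geodesic of $\HH^3$ that joins the endpoints.

The jump of $iM'$ is then a rotation about this geodesic, and it annihilates the null vectors at both endpoints. So $iM'$ satisfies \eqref{stab} with $k\equiv1$. Up to sign, its class is $(\beta,-\alpha)$. Let $f'$ be its piecewise linear function. By \eqref{cup},
\[
G(f')=\beta\cup(-\alpha)-\|\beta\|^2=(s-s^2)\|\alpha\|^2\ge0 .
\]
But $G$ is negative definite for $k\equiv1$. Hence $f'=0$, and $M'$ is constant as in the proof of Lemma \ref{iso}. This contradicts $\alpha\ne0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Existence}

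\begin{proof}[Proof of Theorem \ref{main_exist}]
Let $\mathcal N$ be the set of triples $(t,Y,p)$, where $t\in[0,1]$, $Y\in\Teich(S)$, and $p\in\cK$ has the projective structure
\[
\Gr_{t\Lambda_X(Y)}Y .
\]
This is the pullback of the submersion $\cK\to\cP(S)$ by a continuous map. So it is an oriented topological manifold with boundary, of dimension $1+6g-6+3n$. Its part at $t=0$ is the space of Fuchsian packings, and its part at $t=1$ is $\cK_X$.

The map $(t,h)\colon\mathcal N\to[0,1]\times\Teich(\Sigma)$ is proper. Indeed, consider a sequence on which $h$ stays in a compact set. By Lemma \ref{dominate}, a subsequence of $(t,Y)$ converges. Then the projective structures converge, and Lemma \ref{compact} gives a convergent subsequence of packings.

Consequently the proper maps at $t=0$ and $t=1$ have the same degree. At $t=0$ the map is a homeomorphism by Theorem \ref{fuchs}. So $h\colon\cK_X\to\Teich(\Sigma)$ has degree $\pm1$, and it is surjective.
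\end{proof}

The proof applies to any continuous map in place of $\Lambda_X$. For example, every class is also realized with any prescribed grafting lamination.

\subsection{Non-uniqueness on every Riemann surface}

\begin{proof}[Proof of Theorem \ref{main_X}]
Let $p_t\in\cK_X$, $0\le t\le1$, be the path of Proposition \ref{one}, and let $\cT$ be its triangulation. By Proposition \ref{jac}, the local degrees of $h$ at $p_0$ and $p_1$ are $\pm1$ and have opposite signs.

(1) Suppose that there is $\epsilon>0$ such that, for every $t$, the only packing of $\cK_X$ within distance $\epsilon$ of $p_t$ and in the class $h(p_t)$ is $p_t$ itself. Then the local degree at $p_t$ does not depend on $t$, a contradiction. So there are $t_j\to t_*$ and $p_j'\in\cK_X$ with
\[
p_j'\to p_{t_*},\qquad p_j'\ne p_{t_j},\qquad h(p_j')=h(p_{t_j}).
\]
For large $j$ the triangulation $\cT$ is strictly weighted Delaunay for $p_j'$. The two packings then have the same inversive distances, since these are the hyperbolic cosines of the edge lengths in $h$. By Theorem \ref{fuchs}, the projective structure of $p_j'$ is not Fuchsian.

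(2) Let $d=\pm1$ be the degree in Theorem \ref{main_exist}. One of $p_0$, $p_1$ has local degree $-d$; call it $p$. Choose a small open ball $W$ around $h(p)$ such that the component of $h^{-1}(W)$ containing $p$ maps homeomorphically onto $W$. The rest of $h^{-1}(W)$ maps properly to $W$ with degree $2d$. So every class in $W$ is realized at least twice.

Suppose that every class in some open ball $W'\subset W$ is realized exactly twice. Then over $W'$ the rest maps bijectively, hence homeomorphically, and has degree $\pm1$. This is a contradiction, so the classes realized at least three times are dense in $W$.
\end{proof}

\subsection{Non-uniqueness for every number of circles}

The index now changes by an even number, so the degree does not suffice. We use a variational principle instead, together with the following standard result \cite[Chapter 8]{MW89}. Let $\mathcal F_t$ be a family of $C^2$ functions near $0\in\R^d$, depending continuously on $t\in[t_0,t_1]$ in the $C^2$ topology, with $d\mathcal F_t(0)=0$. Suppose that the Hessians at $0$ for $t_0$ and $t_1$ are nondegenerate and have different indices. Then there are $t_j$ and $x_j\to0$ with $x_j\ne0$ and $d\mathcal F_{t_j}(x_j)=0$.

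\begin{proof}[Proof of Theorem \ref{main_n}]
Choose a triangulation with $n$ vertices whose lift to $\tilde S$ is simplicial, for example the Delaunay triangulation of $n$ generic points on a hyperbolic surface. By the Koebe--Andreev--Thurston theorem \cite[Chapter 13]{Thu79}, it is the nerve of a tangent packing on some hyperbolic surface $X$. Multiply all radii by $t\in(0,1)$ to obtain Fuchsian packings $p_t\in\cK_X$, with forms $Q_t$.

For $t$ near $1$, the form $Q_t$ is positive definite by Proposition \ref{tangent}. For $t$ near $0$, the weighted Delaunay triangulation is one of the finitely many refinements of the Delaunay tessellation of the centers. So $Q_t$ is negative definite by \eqref{G}. Fix $t_0<t_1$ in these two ranges.

Let $\omega$ be the imaginary part of Goldman's symplectic form on $\cP(S)$ \cite{Gol84}. Up to a constant factor,
\[
\omega(\tau,\tau')=\int_S\Pf(dM\wedge dM'),
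\]
where $\Pf$ is the wedge product pairing on $\mathfrak{so}(3,1)=\Lambda^2\R^{3,1}$. At a Fuchsian structure it is $\alpha\cup\beta'-\alpha'\cup\beta$. The Fuchsian directions form a Lagrangian subspace, and $\cP(X)$ is a Lagrangian submanifold \cite{Kaw96}.

For isometric vectors at any packing, \eqref{stab} shows that $dM$ and $dM'$ take values in $\Lambda^2(C_a^\perp)$ on $a^*$. The pairing $\Pf$ vanishes on that subspace, so $\omega$ vanishes on isometric vectors. By Lemmas \ref{C1} and \ref{iso}, the level set of $h$ in $\cK$ through $p_t$ therefore maps, near $p_t$, onto a $C^1$ Lagrangian submanifold of $\cP(S)$ that is transverse to the Fuchsian directions. Compare \cite{Sch25} for this Lagrangian property.

Take Darboux coordinates $(x,y)$ centered at the Fuchsian structure of $X$, in which $\cP(X)=\{y=0\}$ and the Fuchsian directions are tangent to $\{x=0\}$. The map $(h,x)$ is a $C^1$ local diffeomorphism at each $p_t$. So, over a fixed small ball in $x$, our Lagrangians for $t\in[t_0,t_1]$ are graphs $y=d\mathcal F_t(x)$. The functions $\mathcal F_t$ depend continuously on $t$ in $C^2$, and $d\mathcal F_t(0)=0$.

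Decompose a tangent vector to the graph as
\[
(\alpha,\beta)=(\alpha,J\alpha)+(0,\beta-J\alpha).
\]
The form $\omega$ pairs the two summands to $Q_t(\alpha)$. Hence the Hessian of $\mathcal F_t$ at $0$ is a fixed nonzero multiple of $Q_t$. It is definite at $t_0$ and at $t_1$, with opposite signs.

The result quoted above gives nonzero critical points $x_j\to0$ of $\mathcal F_{t_j}$. Each of them is a packing in the class $h(p_{t_j})$ whose projective structure lies in $\cP(X)$ and is not Fuchsian. For large $j$ it has a weighted Delaunay triangulation by Lemma \ref{C1}.
\end{proof}

\end{document}
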